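\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dimA}{\dim_{\mathrm A}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Mesh ratios of minimal energy points]{Mesh Ratios of Minimal Weighted Energy Points without Regularity Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that minimal weighted Riesz $s$-energy configurations on a compact metric space $K$ are quasi-uniform whenever $s$ exceeds the Assouad dimension of $K$. No measure on $K$ is required. If $K$ is doubling or uniformly perfect, this threshold is exact: at or below it, quasi-uniformity fails for a generic continuous weight. For the unweighted energy on compact subsets of $\R^d$ we find, for every $s>0$, the order of the largest possible mesh ratio of $N$ minimal energy points. It is $1$, $(\log N)^{1/d}$, $N^{1/s-1/d}$ or $N^{1/s}$ according as $s>d$, $s=d$, $d-2<s<d$ or $s\le d-2$. The main step is a discrete maximum principle, which also gives mesh norm $O(N^{-1/d})$ on every compact subset of $\R^d$ when $s>d-2$.
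\end{abstract}
\maketitle

\section{Introduction}

Throughout, $K$ is an infinite compact metric space with metric $m$, $B(x,r)$ is a closed ball, and $|X|$ is the cardinality of $X$. The \emph{separation distance}, \emph{mesh norm} and \emph{mesh ratio} of a set $\omega_N=\{x_1,\dots,x_N\}\subset K$ of $N\ge2$ points are
\[
\delta(\omega_N):=\min_{i\ne j}m(x_i,x_j),\qquad
\rho(\omega_N,K):=\max_{y\in K}\dist(y,\omega_N),\qquad
\gamma(\omega_N,K):=\frac{\rho(\omega_N,K)}{\delta(\omega_N)}.
\]
A sequence $\{\omega_N\}_{N\ge2}$ with bounded mesh ratios is called \emph{quasi-uniform on $K$}. Such sequences are sought in scattered data approximation, where $\rho$ governs the error and $\delta$ the conditioning.

Following \cite{HSW}, an \emph{SLP weight} is a symmetric, lower semi-continuous function $w:K\times K\to[0,\infty)$ that is positive on the diagonal. By compactness there are $\eta,\kappa>0$ such that
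\begin{equation}\label{etakappa}
w(x,y)\ge\eta\qquad\text{whenever } m(x,y)\le\kappa.
\end{equation}
For $s>0$ put
\[
E_s^w(\omega_N):=\sum_{i\ne j}\frac{w(x_i,x_j)}{m(x_i,x_j)^s}.
\]
This energy attains its minimum over the $N$-point subsets of $K$. Any set $\omega_N^*$ at which it does so will be called an \emph{$N$-point $(s,w)$-minimizer on $K$}.

A compact metric space $A$ is \emph{$\alpha$-regular} if it carries a Borel measure $\mu$ with $\mu(B(x,r))\asymp r^\alpha$ for $x\in A$ and $0<r\le\diam A$. Hardin, Saff and Whitehouse \cite[Theorem 5]{HSW} proved that $(s,w)$-minimizers on $K$ are quasi-uniform if $K$ is a subset of positive measure of an $\alpha$-regular space, $w$ is a bounded SLP weight, and $s>\alpha$. They compare both $\delta$ and $\rho$ with $N^{-1/\alpha}$. Their hypothesis therefore excludes sets that have no single scaling exponent, such as typical self-affine carpets or convergent sequences.

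We replace it by a condition on packings. A set is \emph{$r$-separated} if its distinct points are at distance at least $r$. We call $K$ \emph{$(D,\alpha)$-homogeneous} if
\begin{equation}\label{homog}
|X\cap B(x,R)|\le D(R/r)^\alpha\qquad(x\in K,\ 0<r\le R)
\end{equation}
for every $r$-separated $X\subset K$. The \emph{Assouad dimension} $\dimA K$ is the infimum of those $\alpha>0$ for which \eqref{homog} holds with some $D$, and $K$ is \emph{doubling} if $\dimA K<\infty$; see \cite{Hei}. We call $K$ \emph{uniformly perfect} if there is $\beta\in(0,1)$ such that for all $x\in K$ and $0<r\le\diam K$ some $y\in K$ satisfies $\beta r\le m(x,y)\le r$. Connected spaces are uniformly perfect. Comparing measures of balls shows that an $\alpha$-regular space is uniformly perfect and $(D,\alpha)$-homogeneous for some $D$. Homogeneity passes to arbitrary subsets.

Our first main result, Theorem~\ref{iff}, states that on a doubling or uniformly perfect space the conclusion of \cite[Theorem 5]{HSW} holds if and only if $s>\dimA K$. The second, Theorem~\ref{phase}, gives the sharp bound on the mesh ratio of unweighted minimizers on compact subsets of $\R^d$ for every $s>0$.

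\section{Main Results}

We begin with the sufficient condition, which is elementary.

\begin{theorem}\label{suff}
Let $K$ be $(D,\alpha)$-homogeneous, let $s>\alpha$, and let $w$ be a bounded SLP weight satisfying \eqref{etakappa}. Then every $N$-point $(s,w)$-minimizer on $K$ satisfies
\begin{equation}\label{explicit}
\gamma(\omega_N^*,K)\le\max\left\{\frac{\diam K}{\kappa},\ \left(\frac{\|w\|_\infty}{\eta}\,\frac{Ds}{s-\alpha}\right)^{1/(s-\alpha)}\right\}\qquad(N\ge2).
\end{equation}
In particular, $(s,w)$-minimizers are quasi-uniform on $K$ whenever $s>\dimA K$.
\end{theorem}

This contains \cite[Theorem 5]{HSW}, and applies, for instance, to every infinite compact $K\subset\R^d$ when $s>d$. For $w\equiv1$ we may take $\eta=1$ and $\kappa=\diam K$, so that $\gamma(\omega_N^*,K)\le1+O(1/s)$ as $s\to\infty$, uniformly in $N$. Bondarenko, Hardin and Saff \cite{BoHS} proved the bound $N^{2/s}$ on every compact metric space and deduced the limiting bound $1$ for each fixed $N$.

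For the converse it suffices to consider product weights, which are the ones used in \cite{HSW} to prescribe a limiting density. Let $C_+(K)$ be the set of positive continuous functions on $K$ with the uniform norm. It is open in $C(K)$ and hence a Baire space. For $v\in C_+(K)$ put $w_v(x,y):=v(x)v(y)$.

\begin{theorem}\label{iff}
Suppose $K$ is doubling or uniformly perfect, and let $s>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $s>\dimA K$.
\item[(b)] For every bounded SLP weight $w$, every sequence of $(s,w)$-minimizers is quasi-uniform on $K$.
\item[(c)] The set of $v\in C_+(K)$ for which some sequence of $(s,w_v)$-minimizers is quasi-uniform on $K$ is not meagre.
\end{enumerate}
\end{theorem}

The theorem covers all infinite compact subsets of Euclidean spaces and all nondegenerate continua, and it includes the endpoint $s=\dimA K$. The threshold cannot be replaced by Hausdorff or box dimension. For $K=\{0\}\cup\{1/n:n\ge1\}$ these are $0$ and $1/2$, while $\dimA K=1$.

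The assumption on $K$ in Theorem~\ref{iff} cannot simply be omitted. Let $K$ be the disjoint union of a point and sets $K_1,K_2,\dots$ with $|K_k|=k$. For $x\ne y$ put $m(x,y):=2^{-k^2}$, where $k$ is the least index such that $K_k$ contains $x$ or $y$. This is a compact ultrametric space with $\dimA K=\infty$. Suppose an $N$-point minimizer has $\delta=2^{-k^2}$ and $\rho>\delta$. Then $N\le k^2+1$ and $\rho\ge2^{2k-1}\delta$. For large $N$, inequality \eqref{exchange} below gives $\eta\delta^{-s}\le\|w\|_\infty(k^2+1)\rho^{-s}$, which is impossible since $k$ is then large. So (b) holds for every $s>0$.

We turn to the unweighted energy. Here too the range $s>\alpha$ in \cite[Theorem 5]{HSW} cannot be enlarged, whatever the ambient space.

\begin{proposition}\label{lower}
Let $A$ be $\alpha$-regular and let $I\subset(0,\infty)$ be a compact interval. There are a compact set $K\subset A$ of positive measure and $c>0$ such that, for $s\in I$ and $N\ge3$, every $N$-point $(s,1)$-minimizer on $K$ satisfies
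\[
\gamma(\omega_N^*,K)^s\ge c\sum_{j=1}^Nj^{-s/\alpha}.
\]
\end{proposition}

In Euclidean space there is a matching upper bound. It comes from the following estimate, which says that a hole at one point limits the density of a minimizer around that point at every scale.

\begin{theorem}\label{holes}
Let $d\ge1$ and let $I\subset(\max\{d-2,0\},\infty)$ be a compact interval. There is $C=C(d,I)$ with the following property. If $K\subset\R^d$ is infinite and compact, $s\in I$, and $\omega_N^*$ is an $N$-point $(s,1)$-minimizer on $K$, then
\begin{equation}\label{count}
|\omega_N^*\cap B(y,R)|\le C\left(\frac{R}{\dist(y,\omega_N^*)}\right)^d\qquad(y\in K\setminus\omega_N^*,\ R>0).
\end{equation}
In particular, $\rho(\omega_N^*,K)\le C^{1/d}\diam(K)\,N^{-1/d}$.
\end{theorem}

The order $N^{-1/d}$ is optimal when $K$ has positive Lebesgue measure. For such sets and $w\equiv1$, Theorem~\ref{holes} extends the mesh norm estimate \cite[Theorem 3]{HSW} from $s>d$ to $s>d-2$. This is the full range, because for $0<s\le d-2$ minimizers avoid the interior of $K$.

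Let $\Gamma_{s,d}(N)$ be the supremum of $\gamma(\omega_N^*,K)$ over all infinite compact $K\subset\R^d$ and all $N$-point $(s,1)$-minimizers on $K$.

\begin{theorem}\label{phase}
For $d\ge1$, $s>0$ and $N\ge3$, with constants depending only on $s$ and $d$,
\[
\Gamma_{s,d}(N)\asymp
\begin{cases}
1,& s>d,\\
(\log N)^{1/d},& s=d,\\
N^{1/s-1/d},& \max\{d-2,0\}<s<d,\\
N^{1/s},& 0<s\le d-2.
\end{cases}
\]
In each case one compact set of positive Lebesgue measure attains this order for all $N$. Moreover, if $I$ is as in Theorem~\ref{holes}, then
\begin{equation}\label{uniform}
\Gamma_{s,d}(N)^s\asymp\sum_{j=1}^Nj^{-s/d}\qquad(s\in I,\ N\ge3),
\end{equation}
with constants depending only on $d$ and $I$.
\end{theorem}

By \eqref{uniform}, $\sup_{N\ge3}\Gamma_{s,d}(N)\asymp(s-d)^{-1/d}$ as $s\downarrow d$. This is far smaller than the bound \eqref{explicit}.

We close this section by relating these results to earlier work. Quasi-uniformity was extended to weights varying with $N$ in \cite{BHS} and to external fields in \cite{HSV}, in both cases for $s$ above the dimension and under regularity assumptions like those of \cite{HSW}.

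Below the dimension, Dahlberg \cite{Da} treated the Newtonian kernel on smooth closed hypersurfaces. Petrache and Rota Nodari \cite{PRN} studied microscopic equidistribution in an external field, assuming a decay hypothesis when $d-2<s<d$. Hardin, Reznikov, Saff and Volberg \cite[Theorem 2.3 and the cases listed after it]{HRSV} proved the following for compact $K\subset\R^d$, $d\ge2$ and $d-2<s<d$: a point of an $N$-point $(s,1)$-minimizer that lies at distance at least $\varepsilon$ from $\partial K$ is at distance at least $cN^{-1/d}$ from all the others, where $c=c(K,s,\varepsilon)>0$. Theorem~\ref{holes} supplies the matching covering estimate, so in this range minimizers are quasi-uniform away from the boundary.

On particular sets, such as the circle, unweighted minimizers remain quasi-uniform when $s\le\dimA K$. We do not attempt to classify those sets.

\section{Proofs}

For a finite set $X\subset K$ and $y\in K$ write
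\[
U^w(y,X):=\sum_{x\in X\setminus\{y\}}\frac{w(y,x)}{m(y,x)^s},\qquad U:=U^1,\qquad\Lambda(X):=\max_{x\in X}U(x,X).
\]
As in \cite{HSW,BoHS}, we use the fact that moving one point of an $(s,w)$-minimizer $\omega$ cannot lower its energy. This gives
\begin{equation}\label{exchange}
U^w(x,\omega)\le U^w(y,\omega)\qquad(x\in\omega,\ y\in K\setminus\omega).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{suff}]
Write $\delta$ and $\rho$ for the separation distance and mesh norm of $\omega_N^*$. The right side of \eqref{explicit} is at least $1$ and at least $\diam K/\kappa$, so we may assume $\delta\le\kappa$ and $\rho>\delta$. Apply \eqref{exchange} with $x$ a point of a closest pair and $y$ at distance $\rho$ from $\omega_N^*$. By \eqref{etakappa} and \eqref{homog},
\[
\eta\delta^{-s}\le\|w\|_\infty\,s\int_\rho^\infty|\omega_N^*\cap B(y,t)|\,t^{-s-1}\,dt
\le\|w\|_\infty\frac{Ds}{s-\alpha}\,\delta^{-\alpha}\rho^{\alpha-s}.
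\]
Rearranging gives \eqref{explicit}.
\end{proof}

For Theorem~\ref{iff} we need to detect the Assouad dimension by potentials. Put
\[
P(r):=\sup\{\Lambda(X):X\subset K\text{ is nonempty and $r$-separated}\}.
\]
By compactness $r^sP(r)$ is bounded on $[r_0,\infty)$ for every $r_0>0$, and it vanishes for $r>\diam K$. The next lemma is a discrete relative of the self-improvement of Aikawa's integral condition and its relation to Assouad dimension \cite{KZ,LT}.

\begin{lemma}\label{assouad}
If $s\le\dimA K$, then $\limsup_{r\to0}r^sP(r)=\infty$.
\end{lemma}

\begin{proof}
Suppose $T:=\sup_rr^sP(r)<\infty$. Let $n_k$ be the supremum, over $r>0$, of the cardinalities of $r$-separated sets of diameter at most $2^kr$. The definition of $T$ gives $n_k\le(1+T)2^{ks}$.

Let $X$ be such a set, $n=|X|$, and $0\le j\le k$. Using a maximal $2^jr$-separated subset, we partition $X$ into at most $n_{k-j}$ parts of diameter at most $2^{j+1}r$. This has two consequences. First, $n_k\le n_{k-j}n_{j+1}$, so $q_k:=n_{k+1}$ is submultiplicative. Second, by the Cauchy--Schwarz inequality, at least $n^2/n_{k-j}$ pairs $(x,z)\in X\times X$ satisfy $m(x,z)\le2^{j+1}r$. Multiplying this count by $2^{-js}$ and summing over $j$ yields
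\[
\frac{(k+1)\,n^2\,2^{-ks}}{1+T}\le C_s\Big(n+r^s\sum_{x\ne z}m(x,z)^{-s}\Big)\le C_s(1+T)\,n.
\]
Thus $n_k=O(2^{ks}/k)$, and so $q_l\le2^{l\alpha}$ for some $l\ge1$ and $0<\alpha<s$. Submultiplicativity gives $q_k=O(2^{k\alpha})$, whence $\dimA K\le\alpha<s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iff}]
Theorem~\ref{suff} shows that (a) implies (b), and Baire's theorem shows that (b) implies (c). Assume now that $s\le\dimA K$. For an integer $M\ge1$, let $F_M$ be the set of $v\in C_+(K)$ such that, for every $N\ge2$, some $N$-point $(s,w_v)$-minimizer has mesh ratio at most $M$. To disprove (c) it suffices to show that each $F_M$ is closed and has empty interior.

Suppose $v_n\to v$ in $C_+(K)$ with $v_n\in F_M$, and fix $N$. The corresponding $N$-point minimizers have bounded energies, so their separation distances are bounded below. A subsequence converges to an $N$-point $(s,w_v)$-minimizer with mesh ratio at most $M$. Hence $F_M$ is closed.

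Suppose, for a contradiction, that $v$ is an interior point of $F_M$. Fix $\varepsilon\in(0,1/4]$ so that
\[
\mathcal U:=\{u\in C_+(K):(1-\varepsilon)v\le u\le v\}\subset F_M.
\]
In this proof $c,C,c_1$ are positive constants depending only on $K,s,v,M$, and we write $U^u$ for $U^{w_u}$. We shall find $u\in\mathcal U$ that forces two points to lie too close together.

\emph{Step 1: letting the number of points vary.} For $\lambda>0$ and $u\in\mathcal U$ consider
\[
G_u(X):=E_s^{w_u}(X)-2\lambda|X|
\]
on finite subsets of $K$. Since $E_s^{w_u}(X)\ge c|X|(|X|-1)$, the minimum of $G_u$ is attained. For $\lambda\ge C$ it is attained only on sets with at least two points. As $u\in F_M$, we may choose a set $X_u$ minimizing $G_u$ with $\gamma(X_u,K)\le M$. Removing or adding one point shows that
\begin{equation}\label{level}
U^u(x,X_u)\le\lambda\le U^u(y,X_u)\qquad(x\in X_u,\ y\notin X_u).
\end{equation}
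Suppose $\rho(X_u,K)<t/3$. Sending each point of a $t$-separated set to a nearest point of $X_u$ is then injective, and it expands distances by a factor at most $5/3$. Hence $P(t)\le(5/3)^s\Lambda(X_u)\le C\lambda$. It follows that there is $c_1>0$ such that, for all $u\in\mathcal U$,
\begin{equation}\label{coarse}
\lambda=c_1P(t)\quad\Longrightarrow\quad\rho(X_u,K)\ge\frac t3\quad\text{and}\quad\delta(X_u)\ge\frac t{3M}.
\end{equation}

\emph{Step 2: a close pair at small cost.} We claim that for every $\theta>0$ there are a large $\lambda$ and distinct $a,b\in K$ such that, with $Y:=X_v\cup\{a,b\}$,
\begin{enumerate}
\item[(i)] $\delta(X_u)>4m(a,b)$ for all $u\in\mathcal U$;
\item[(ii)] $w_v(a,b)\,m(a,b)^{-s}\le\theta\lambda$;
\item[(iii)] $|U^v(z,Y)-\lambda|\le\theta\lambda$ for $z=a,b$.
\end{enumerate}

First let $K$ be uniformly perfect with constant $\beta$. Fix $\sigma\in(0,1/5)$. By Lemma~\ref{assouad} we can let $t\to0$ along a sequence for which $t^sP(t)\to\infty$. Put $\lambda:=c_1P(t)$. Take any $a\in X_v$, and take $b$ with $\beta\sigma t/(3M)\le m(a,b)\le\sigma t/(3M)$. Then (i) follows from \eqref{coarse}, $b\notin X_v$, and $m(a,b)^{-s}=o(\lambda)$, which gives (ii). For $x\in X_v\setminus\{a\}$ we have $|m(b,x)/m(a,x)-1|\le\sigma$, and $v(b)/v(a)\to1$. Therefore
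\[
U^v(b,Y)=(1+O(\sigma)+o(1))\,U^v(a,Y).
\]
By \eqref{level}, $U^v(b,Y)\ge\lambda$ and $U^v(a,Y)\le\lambda+o(\lambda)$. Choosing $\sigma$ and then $t$ small gives (iii).

Next let $K$ be doubling, and let $T\to\infty$. By Lemma~\ref{assouad} we can choose $r=r(T)$ with
\begin{equation}\label{extremal}
r^sP(r)\ge T\qquad\text{and}\qquad t^sP(t)<T\quad\text{for all } t\ge2r.
\end{equation}
Necessarily $r\to0$. Since $P(2r)<P(r)$, there are points $a_0,b_0$ with $r\le m(a_0,b_0)<2r$.

Put $t:=40Mr$ and $\lambda:=c_1P(t)$. By \eqref{homog} and greedy colouring, every $r$-separated set $X$ is a union of at most $C$ sets $X'$ that are $t$-separated. If $x\in X$ and $x'\in X'$ is nearest to $x$, then $m(x,z)\ge m(x',z)/2$ for $z\in X'$, so $U(x,X')\le r^{-s}+2^sP(t)$. Thus $P(r)\le C(r^{-s}+P(t))$, and for large $T$ we get
\[
\lambda\ge cTr^{-s}.
\]
In particular $r^{-s}=o(\lambda)$. By \eqref{coarse}, $\delta(X_u)>13r$ for all $u\in\mathcal U$, and $\rho:=\rho(X_v,K)\ge2Mr$. If $\dist(y,X_v)=\rho$, then $X_v\cup\{y\}$ is $(\rho/M)$-separated. Hence \eqref{level} and \eqref{extremal} give $\lambda\le CP(\rho/M)\le CT\rho^{-s}$, and so $\rho\le Cr$.

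Let $a$ be the point of $X_v\cap B(a_0,r/3)$ if there is one, and let $a:=a_0$ otherwise. Define $b$ from $b_0$ in the same way. Then $r/3\le m(a,b)<3r$, the set $Y$ is $(r/3)$-separated, and (i) and (ii) hold for large $T$.

Choose $x_0\in X_v$ with $m(a,x_0)\le Cr$, and fix a large $H$. By \eqref{homog}, the points of $Y\cap B(a,Hr)$ contribute $O_H(r^{-s})=o(\lambda)$ to each of $U^v(a,Y)$, $U^v(b,Y)$ and $U^v(x_0,Y)$. The distances from any other point of $Y$ to $a$, $b$ and $x_0$ agree up to a factor $1+O(1/H)$. The values of $v$ at these three points agree up to a factor $1+o(1)$. Now \eqref{level} gives $U^v(x_0,Y)\le\lambda+o(\lambda)$. It also gives $U^v(z,Y)\ge\lambda$ for at least one $z\in\{a,b\}$, since by (i) these points do not both lie in $X_v$. So all three potentials equal $(1+O(1/H)+o(1))\lambda$. Choosing $H$ and then $T$ large gives (iii).

\emph{Step 3: perturbing the weight.} Take a continuous $\phi:K\to[0,1]$ with $\phi(a)=\phi(b)=1$ that vanishes outside $B(a,2m(a,b))$. Put $u:=(1-\varepsilon\phi)v\in\mathcal U$. By (i), at most one point $x$ of $X_u$ lies in that ball. If there is one, \eqref{level} gives
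\[
G_v(X_u)-G_u(X_u)=2\varepsilon\phi(x)U^v(x,X_u)\le\frac{2\varepsilon\lambda}{1-\varepsilon}\le\frac83\varepsilon\lambda.
\]
If there is none, the left side is zero. In either case
\[
G_u(X_u)\ge G_v(X_v)-\tfrac83\varepsilon\lambda.
\]
On the other hand, (iii) gives $G_v(Y)\le G_v(X_v)+4\theta\lambda$. Passing from $v$ to $u$ increases no term of the energy of $Y$, and it multiplies each term involving $a$ or $b$ by at most $1-\varepsilon$. By (ii) and (iii) these terms sum to at least $2(2-3\theta)\lambda$. Hence
\[
G_u(Y)\le G_v(X_v)+4\theta\lambda-2\varepsilon(2-3\theta)\lambda.
\]
For small $\theta$ this gives $G_u(Y)<G_u(X_u)$, contrary to the choice of $X_u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Here constants depend only on $A$ and $I$. Let $\beta$ be a uniform perfectness constant of $A$ and put $q:=\beta/2$. Fix distinct $p,z\in A$, put $\ell:=m(p,z)$, and choose $0<\varepsilon<\ell/4$ so that $(\ell/2)^{-s}\le(2\varepsilon)^{-s}/8$ for all $s\in I$. For $k\ge0$ choose $z_k$ with $\beta\varepsilon q^k\le m(z,z_k)\le\varepsilon q^k$, and set
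\begin{equation}\label{K}
Z:=\{z,z_0,z_1,\dots\},\qquad K:=B(p,\varepsilon)\cup Z.
\end{equation}
Let $\omega$ be an $N$-point $(s,1)$-minimizer on $K$, and write $\delta=\delta(\omega)$ and $\Lambda=\Lambda(\omega)$. One of the two pieces of $K$ contains at least $N/2$ points of $\omega$. As $N\ge3$, it follows that $\delta\le2\varepsilon$ and $\Lambda\ge(N/4)(2\varepsilon)^{-s}$. Consequently the points in $B(p,\varepsilon)$ contribute at most $\Lambda/2$ to the potential at any point of $Z$.

Let $k$ be the least index with $\varepsilon q^k\le\delta/8$. Then $\beta q\delta/8\le m(z,z_k)\le\delta/8$. The ball $B(z,\delta/3)$ contains at most one point of $\omega$, so we can choose $y\in\{z,z_k\}$ at distance at least $\beta q\delta/16$ from any such point. In particular $y\notin\omega$. Every other point $z_l\in\omega\cap Z$ satisfies $m(y,z_l)\ge m(z,z_l)/2\ge\delta/6$. Summing a geometric series and using \eqref{exchange}, we get $\Lambda\le U(y,\omega)\le\Lambda/2+C\delta^{-s}$. Thus
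\begin{equation}\label{deltasmall}
\delta^{-s}\ge c\Lambda\ge c'N.
\end{equation}

By regularity, for each $k\ge0$ the space $A$ can be partitioned into at most $2^k$ sets of diameter at most $C2^{-k/\alpha}$. If $2^k\le N/2$, then at least $N^22^{-k}-N\ge N^22^{-k-1}$ ordered pairs of distinct points of $\omega$ lie in a common part. Multiplying by $2^{ks/\alpha}$ and summing over these $k$, we obtain
\[
N\Lambda\ge E_s^1(\omega)\ge c\sum_{1\le2^k\le N/2}N^22^{-k}2^{ks/\alpha}\ge c'N^{1+s/\alpha}\sum_{j=1}^Nj^{-s/\alpha}.
\]
Finally, $\rho(\omega,K)\ge cN^{-1/\alpha}$ because $K$ has positive measure. Together with \eqref{deltasmall}, these bounds prove the proposition.
\end{proof}

The proof of Theorem~\ref{holes} rests on a version of Frostman's maximum principle \cite{Lan} for point charges, in which the infinite self-interactions are left out. We lift the potential into one extra dimension. This device is familiar from separation estimates \cite{KSS,HRSV} and from the extension problem of Caffarelli and Silvestre \cite{CS}.

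For the rest of the paper, unless stated otherwise, $s\in I$ with $I$ as in Theorem~\ref{holes}, and constants depend only on $d$ and $I$. Put $\nu:=s+2-d>0$. For $X=\{x_1,\dots,x_N\}\subset\R^d$ with $N\ge2$, define
\[
h(x,t):=\sum_{j=1}^N(|x-x_j|^2+t^2)^{-s/2},\qquad S(x,t):=\sum_{j=1}^N(|x-x_j|^2+t^2)^{-s/2-1}.
\]

\begin{lemma}[Discrete maximum principle]\label{maxp}
There is $C_0=C_0(d,I)$ such that, for every such $X$,
\[
h(x,t)\le\Lambda(X)+C_0t^{-s}\qquad(x\in\R^d,\ t>0).
\]
\end{lemma}

\begin{proof}
Put $W:=h-\Lambda(X)$. We first record four facts. Directly from the definitions,
\begin{equation}\label{basic}
\partial_tW=-stS,\qquad W(x_i,t)\le t^{-s}.
\end{equation}
Convexity of $u\mapsto u^{-s/2}$, applied to each term of $h$, gives
\begin{equation}\label{taylor}
W(x+\xi,t)\ge W(x,t)+\xi\cdot\nabla_xW(x,t)-\tfrac s2|\xi|^2S(x,t)\qquad(\xi\in\R^d).
\end{equation}
Finally,
\[
\Delta_xW=s\nu S-s(s+2)t^2\sum_j(|x-x_j|^2+t^2)^{-s/2-2}\ge sS\left(\nu-\frac{(s+2)t^2}{t^2+\dist(x,X)^2}\right).
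\]
With $L:=\sqrt{2(s+2)/\nu}$, it follows that
\begin{equation}\label{near}
\Delta_xW(x,t)\le\tfrac12s\nu S(x,t)\quad\Longrightarrow\quad\dist(x,X)\le Lt.
\end{equation}

We must bound $H:=\sup_{x,t}t^sW(x,t)$, and we may assume $H>1$. The function $W$ is negative outside a bounded set, and $t^sW\le1+N(2t/\delta(X))^s$. So the supremum is finite and attained. It is unchanged by translations and dilations of $X$, so we may assume it is attained at $(0,1)$. At that point
\[
W=H,\qquad\nabla_xW=0,\qquad\Delta_xW\le0,\qquad S=H,
\]
where the last equality comes from the $t$-derivative. By \eqref{near} and \eqref{taylor},
\begin{equation}\label{levelone}
\dist(0,X)\le L,\qquad-\tfrac s2H|x|^2\le W(x,1)\le H\quad(x\in\R^d).
\end{equation}

\emph{Step 1: a crude bound at lower heights.} Let
\[
g(\xi):=|\xi|^{-s}-(|\xi|^2+1)^{-s/2}=\frac s2\int_0^1(|\xi|^2+u)^{-s/2-1}\,du.
\]
Then $g$ is decreasing in $|\xi|$, and $g(\xi/2)\le2^{s+2}g(\xi)$. Given $x$, let $x_i$ be a nearest point of $X$. Then $|x_i|\le2|x|+L$, and $|x-x_j|\ge|x_i-x_j|/2$ for $j\ne i$. For $0<r<1$ we therefore have
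\[
W(x,r)-W(x,1)\le r^{-s}+2^{s+2}\sum_{j\ne i}g(x_i-x_j)\le r^{-s}+2^{s+2}\big(1-W(x_i,1)\big),
\]
where the last step uses $U(x_i,X)\le\Lambda(X)$. By \eqref{levelone},
\begin{equation}\label{crude}
W(x,r)\le r^{-s}+C_1H(1+|x|^2).
\end{equation}

\emph{Step 2: a second maximization.} Fix $\varepsilon\in(0,1)$ and then $r\in(0,1)$, depending only on $d$ and $I$, so that
\[
\varepsilon<s,\qquad4d\varepsilon\le\nu,\qquad\varepsilon(L+L^2/2)\le\tfrac12,\qquad r^\varepsilon(1+C_1\varepsilon^{-2})<1.
\]
Suppose $H>2r^{-s}$, and consider
\[
F(x,t):=\frac{t^\varepsilon W(x,t)}{1+\varepsilon^2|x|^2}\qquad(x\in\R^d,\ t\ge r).
\]
We have $F(0,1)=H$. For $t>1$ we have $F\le Ht^{\varepsilon-s}<H$, and for $t=r$ inequality \eqref{crude} gives $F<H$. Hence $F$ attains its maximum at a point $(x,t)$ with $r<t\le1$, and $W_*:=W(x,t)\ge H$. The first and second derivative tests at this point give
\[
st^2S=\varepsilon W_*,\qquad|\nabla_xW|\le\varepsilon W_*,\qquad\Delta_xW\le2d\varepsilon^2W_*=2d\varepsilon st^2S\le\tfrac12s\nu S.
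\]
By \eqref{near}, some $x_i$ satisfies $|x_i-x|\le Lt$. Then \eqref{basic} and \eqref{taylor} yield
\[
r^{-s}\ge W(x_i,t)\ge W_*\big(1-\varepsilon L-\varepsilon L^2/2\big)\ge H/2.
\]
This contradiction shows that $H\le2r^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{holes}]
Take $X=\omega_N^*$ and normalize so that $y=0$ and $\dist(0,X)=1$. By \eqref{exchange}, $\Lambda(X)\le h(0,0)$. Put
\[
n(R):=|X\cap B(0,R)|,\qquad D_0:=\sup_{R\ge1}n(R)R^{-d}<\infty.
\]
We must show that $D_0\le C$. Since $\nu>0$,
\begin{equation}\label{S00}
S(0,0)=(s+2)\int_1^\infty n(R)R^{-s-3}\,dR\le CD_0.
\end{equation}

Let $\tau\in(0,1/2]$, to be chosen at the end; the constants below do not depend on it. By Lemma~\ref{maxp},
\[
V(x,t):=\Lambda(X)+C_0\tau^{-s}-h(x,t)\ge0\qquad(t\ge\tau).
\]
Direct differentiation shows that $\mathcal LV=0$ for $t>0$, where
\[
\mathcal L:=\Delta_x+\partial_t^2+\frac{\nu-1}{t}\,\partial_t.
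\]
Using \eqref{basic} and \eqref{S00}, we also have
\begin{equation}\label{Vup}
V(0,2\tau)\le C_0\tau^{-s}+h(0,0)-h(0,2\tau)\le C_0\tau^{-s}+C\tau^2D_0.
\end{equation}
We shall bound $V(0,2\tau)$ from below by the density of $X$ at an arbitrary scale. Fix $R\ge2$, let $Q:=[-\pi R/2,\pi R/2]^d$, and put
\[
\Psi(t):=\int_\tau^tu^{1-\nu}\,du,
\]
so that $\mathcal L\Psi=0$.

If $|x_j|\le R/2$ and $t\le R$, then $B(x_j,t)\subset Q$. Integrating each such term of $S$ over this ball gives $\int_QtS(x,t)\,dx\ge c\,n(R/2)\,t^{1-\nu}$. Since $V(\cdot,\tau)\ge0$ and $\partial_tV=stS$, it follows that
\[
\int_QV(x,R)\,dx\ge c\,n(R/2)\,\Psi(R).
\]
After dilation by $1/R$, the strip $R/2<t<2R$ becomes a fixed strip on which $\mathcal L$ is uniformly elliptic with bounded coefficients. As $V\ge0$ there, Harnack's inequality \cite[Section 8.8]{GT} gives
\begin{equation}\label{top}
\min_{x\in Q}V(x,R)\ge c\,n(R/2)R^{-d}\,\Psi(R).
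\end{equation}

On $Q\times[\tau,R]$, with $x=(x^{(1)},\dots,x^{(d)})$, define
\[
\Phi(x,t):=\Psi(t)\,f(t)\prod_{k=1}^d\cos\frac{x^{(k)}}R,\qquad f(t):=\exp\frac{d\,t^2}{2\nu R^2}.
\]
We have $\mathcal Lf\ge dR^{-2}f$ and $\Psi'f'\ge0$, while the product of cosines is an eigenfunction of $\Delta_x$ with eigenvalue $-dR^{-2}$. Hence $\mathcal L\Phi\ge0$. Moreover, $\Phi$ vanishes on the bottom and sides of the box, and $\Phi\le C\Psi(R)$ on its top. By \eqref{top} and the maximum principle for $\mathcal L$, we get $V\ge c\,n(R/2)R^{-d}\,\Phi$ in the box. In particular,
\[
V(0,2\tau)\ge c\,n(R/2)R^{-d}\,\Psi(2\tau)\ge c'\,n(R/2)R^{-d}\,\tau^{2-\nu}.
\]
Taking the supremum over $R\ge2$ and comparing with \eqref{Vup}, we find
\[
D_0\le C\tau^{-d}+C\tau^\nu D_0.
\]
Choose $\tau$ so that $C\tau^\nu\le1/2$. This bounds $D_0$ and proves \eqref{count}. The last assertion follows by taking $R=\diam K$ and $y$ at maximal distance from $\omega_N^*$.
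\end{proof}

\begin{proof}[Proof of Theorem~\ref{phase}]
Let $\omega$ be an $N$-point $(s,1)$-minimizer on $K\subset\R^d$, and let $y\in K$ be at distance $\rho=\rho(\omega,K)$ from $\omega$. For every $s>0$, \eqref{exchange} gives
\begin{equation}\label{last}
\delta(\omega)^{-s}\le U(y,\omega).
\end{equation}

Let $s\in I$. By \eqref{count}, the $j$th nearest point of $\omega$ to $y$ is at distance at least $(j/C)^{1/d}\rho$ from $y$. Hence $U(y,\omega)\le C'\rho^{-s}\sum_{j\le N}j^{-s/d}$, which gives the upper bound in \eqref{uniform}. The lower bound is Proposition~\ref{lower} with $A$ the closed unit ball of $\R^d$. Evaluating the sum gives the first three cases.

Now let $0<s\le d-2$. From \eqref{last} and $U(y,\omega)\le N\rho^{-s}$ we get $\gamma(\omega,K)\le N^{1/s}$. For the lower bound, note first that $\omega$ does not meet the interior of $K$. Indeed, an interior point $x\in\omega$ would be a local minimum of $U(\cdot,\omega\setminus\{x\})$. On the connected set $\R^d\setminus(\omega\setminus\{x\})$ this function is superharmonic, real analytic and nonconstant, so it has no local minimum. Now take $K$ as in \eqref{K}, with $A$ the closed unit ball, $p=0$ and $I=\{s\}$. Then $\rho(\omega,K)\ge\varepsilon$, while $\delta(\omega)\le CN^{-1/s}$ by \eqref{deltasmall}. Thus $\gamma(\omega,K)\ge cN^{1/s}$.
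\end{proof}

\begin{thebibliography}{99}

\bibitem{BoHS} A. V. Bondarenko, D. P. Hardin and E. B. Saff, Mesh ratios for best-packing and limits of minimal energy configurations, \emph{Acta Math. Hungar.} 142 (2014), 118--131.

\bibitem{BHS} S. V. Borodachov, D. P. Hardin and E. B. Saff, Low complexity methods for discretizing manifolds via Riesz energy minimization, \emph{Found. Comput. Math.} 14 (2014), 1173--1208.

\bibitem{CS} L. Caffarelli and L. Silvestre, An extension problem related to the fractional Laplacian, \emph{Comm. Partial Differential Equations} 32 (2007), 1245--1260.

\bibitem{Da} B. E. J. Dahlberg, On the distribution of Fekete points, \emph{Duke Math. J.} 45 (1978), 537--542.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HRSV} D. P. Hardin, A. Reznikov, E. B. Saff and A. Volberg, Local properties of Riesz minimal energy configurations and equilibrium measures, \emph{Int. Math. Res. Not.} (2019); arXiv:1707.03926.

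\bibitem{HSV} D. P. Hardin, E. B. Saff and O. V. Vlasiuk, Generating point configurations via hypersingular Riesz energy with an external field, \emph{SIAM J. Math. Anal.} 49 (2017), 646--673.

\bibitem{HSW} D. P. Hardin, E. B. Saff and J. T. Whitehouse, Quasi-uniformity of minimal weighted energy points on compact metric spaces, \emph{J. Complexity} 28 (2012), 177--191; arXiv:1104.2911.

\bibitem{Hei} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.

\bibitem{KZ} P. Koskela and X. Zhong, Hardy's inequality and the boundary size, \emph{Proc. Amer. Math. Soc.} 131 (2003), 1151--1158.

\bibitem{KSS} A. B. J. Kuijlaars, E. B. Saff and X. Sun, On separation of minimal Riesz energy points on spheres in Euclidean spaces, \emph{J. Comput. Appl. Math.} 199 (2007), 172--180.

\bibitem{Lan} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{LT} J. Lehrb\"ack and H. Tuominen, A note on the dimensions of Assouad and Aikawa, \emph{J. Math. Soc. Japan} 65 (2013), 343--356.

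\bibitem{PRN} M. Petrache and S. Rota Nodari, Equidistribution of jellium energy for Coulomb and Riesz interactions, \emph{Constr. Approx.} 47 (2018), 163--210.

\end{thebibliography}

\end{document}
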